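\documentclass[12pt]{amsart}
\usepackage[a4paper, left=3cm, right=3cm, height=22cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\uhp{\mathbb{H}}
\def\Sp{\mathrm{Sp}}
\def\spec{\mathrm{Spec}}
\def\diag{\mathrm{diag}}
\def\tr{\mathsf{tr}}
\def\tmap{\mathsf{t}}
\def\Ra{\mathsf{R}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[A short proof in genus two]{Gauss-Manin connection in disguise:\\ A short proof in genus two}
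\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Movasati and Yau attach to genus two curves an algebra of meromorphic functions on the Siegel domain, and find the derivatives of its generators by computer. We give a short proof of their theorem which can be checked by hand. It rests on one odd theta function and on B\'ezout's identity for a quintic and its derivative, and it shows that the derivatives have no denominator. One sentence of the original statement, about the generator of weight five, is false. We disprove it and prove the corresponding statement in weight ten.
\end{abstract}
\maketitle

\section{Introduction}
The ring of Siegel modular forms of genus two was determined by Igusa, see \cite{Igusa67}. It is not closed under differentiation. Zudilin in \cite{Zudilin} finds differential equations for theta constants, and by a result of Bertrand and Zudilin in \cite{BZ} the modular forms of genus two and their derivatives generate a field of transcendence degree ten. Movasati explains Ramanujan's equations in genus one by a vector field on the moduli of elliptic curves with a basis of de Rham cohomology, see \cite{Movasati}, and Fonseca in \cite{Fonseca} treats abelian varieties from this point of view. Cao, Movasati and Yau in \cite{CMY} make the construction explicit for genus two curves with a marked Weierstrass point. The behaviour of their functions under degeneration is studied in \cite{Cao}. Our purpose is to give a simpler proof of the main theorem of \cite{CMY}.

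We write $\tau=\smat{\tau_1}{\tau_3}{\tau_3}{\tau_2}$ for a point of the Siegel domain $\uhp_2$. Let $D\subset\uhp_2$ be the hypersurface parametrizing products of elliptic curves, that is, the union of the $\Sp(4,\Z)$-translates of $\{\tau_3=0\}$. In \cite{CMY} this locus is simply called $\tau_3=0$. The group $\Gamma\subset\Sp(4,\Z)$ considered there has the generators
\[
\gamma_1=\left(\begin{smallmatrix}1&0&0&0\\0&1&0&0\\1&0&1&0\\0&0&0&1\end{smallmatrix}\right),\quad
\gamma_2=\left(\begin{smallmatrix}1&0&-1&1\\0&1&1&-1\\0&0&1&0\\0&0&0&1\end{smallmatrix}\right),\quad
\gamma_3=\left(\begin{smallmatrix}1&0&0&0\\0&1&0&0\\0&0&1&0\\0&1&0&1\end{smallmatrix}\right),\quad
\gamma_4=\left(\begin{smallmatrix}1&0&0&0\\0&1&0&-1\\0&0&1&0\\0&0&0&1\end{smallmatrix}\right).
\]
A modular form of weight $n$ for a group satisfies $F(\gamma\tau)=\det(c\tau+d)^nF(\tau)$ for all $\gamma=\smat abcd$ in that group.

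\begin{theorem}\label{main}
There exist functions $X_1,\dots,X_{153}$, meromorphic on $\uhp_2$ and holomorphic outside $D$, with the following properties.
\begin{enumerate}
\item\label{m1} For $i=1,\dots,5$ the function $T_{4i}:=X_i$ is a meromorphic Siegel modular form of weight $i$ for $\Gamma$, and $T_{16}^2=T_{12}T_{20}$. The discriminant $\chi\in\Q[T_4,\dots,T_{20}]$, of weight $10$, is holomorphic on $\uhp_2$ and its zero set is $D$.
\item\label{m2} The ideal of all polynomial relations over $\C$ among the $X_i$ is generated by an ideal $I\subset\Q[X]$.
\item\label{m3} $\spec(\Q[X]/I)$ is isomorphic to the complement of a hypersurface of degree $4$ in $\P^{6,8,10,3,3,3,3,1,1,1,1}$.
\item\label{m4} Every $\partial X_i/\partial\tau_k$, $k=1,2,3$, is a polynomial in $X_1,\dots,X_{153}$ with rational coefficients.
\end{enumerate}
\end{theorem}

The statement differs from \cite[Theorem 1.1]{CMY} in two places. Part \ref{m4} is stronger, since there it is asserted only for $X_5\cdot\partial X_i/\partial\tau_k$. In part \ref{m1} it is asserted there that $T_{20}$, rather than $\chi$, is holomorphic and vanishes only on $D$. No modular form of weight $5$ for $\Gamma$ has this property, as we show in \S\ref{final}, so this sentence has to be changed whichever functions $X_i$ one chooses.

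The proof and the paper are organized as follows. In \S\ref{setup} we take as our curve the zero divisor of an odd theta function whose characteristic is fixed by $\gamma_1,\dots,\gamma_4$. This removes the need to determine a monodromy group. In \S\ref{moduli} we define the $X_i$ by factoring the period matrix. The main step is \S\ref{vf}. We write the derivative of the quintic $f$ with respect to $\tau_k$ as $wf-vf'$ and take $v$ as the unknown. The Gauss-Manin connection is then polynomial, and $v$ is read off from the $2\times2$ identity \eqref{key}. This replaces the computer calculation in \cite{CMY} of the connection matrices, of the vector fields and of their tangency conditions. In \S\ref{dsmf} we finish the proof. We include proofs that the $X_i$ are meromorphic along $D$ and that they satisfy no unexpected relations, two points which are left implicit in \cite{CMY}. Apart from textbook facts on curves, theta divisors and modular forms, stated where they are used, the proof is self-contained.

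The functions $X_i$, the equations \eqref{enh} and \eqref{dS}, and the use of negative weight in \S\ref{disc} are taken from \cite{CMY}. Deformations of the form $wf-vf'$ are the well-known vector fields tangent to the discriminant. Buchstaber and Leykin use the Gauss-Manin connection along them in their theory of sigma functions, see \cite{BuLe, EGOY}, and \eqref{key} can be seen as an inverted form of Rauch's variational formula \cite{Rauch}. The idea of excluding relations by the Zariski density of an arithmetic group is used by Fonseca in \cite{Fonseca}. Recovering a genus two curve from odd theta functions goes back at least to Bolza \cite{Bolza}; see Cl\'ery and van der Geer \cite{CvdG} for a recent account which includes a marked Weierstrass point.

\section{A geometric set up}\label{setup}
\subsection{Genus two curves and their periods}
For $t=(t_2,t_3,t_4,t_5)\in\C^4$ let
\[
f=x^5+t_2x^3+t_3x^2+t_4x+t_5
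\]
and let $\Delta\in\Q[t]$ be its discriminant. If $\Delta\neq0$ then $y^2=f(x)$ defines a smooth projective curve $Y_t$ of genus two with a Weierstrass point $\infty$. Any genus two curve with a marked Weierstrass point has such a \emph{model}, unique up to $(x,y)\mapsto(\lambda^2x,\lambda^5y)$ with $\lambda\in\C^*$. The forms $\omega_j=x^{j-1}\dd x/y$, $1\le j\le4$, are a basis of $H^1_{\rm dR}(Y_t)$. For a polynomial $p$, the form $p\,\dd x/y$ is reduced to this basis by subtracting multiples of
\begin{equation}\label{red}
\dd(x^ny)=\bigl(nx^{n-1}f+\tfrac12x^nf'\bigr)\frac{\dd x}y=\bigl((n+\tfrac52)x^{n+4}+\cdots\bigr)\frac{\dd x}y,\qquad n\geq0.
\end{equation}
In this reduction one divides only by rational numbers.

With $x=u^{-2}$ we have $\omega_j=-2u^{4-2j}(1-\frac12t_2u^4+O(u^6))\dd u$ at $\infty$. Hence
\[
\Omega:=\Bigl[\mathrm{Res}_\infty\Bigl(\omega_j\int\omega_i\Bigr)\Bigr]_{i,j}
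=\frac43\begin{pmatrix}0&0&0&1\\0&0&3&0\\0&-3&0&t_2\\-1&0&-t_2&0\end{pmatrix}.
\]
Fix $\rho\in\C$ with $\rho^2=2\pi\sqrt{-1}$. If $e_1,\dots,e_4$ is a basis of $H_1(Y_t,\Z)$ with intersection matrix $\Phi=\smat0\one{-\one}0$, then Riemann's bilinear relations read
\begin{equation}\label{riemann}
P\Phi P^{\tr}=\Omega,\qquad\text{where }P:=\rho^{-1}\Bigl[\int_{e_j}\omega_i\Bigr]_{i,j}.
\end{equation}

\subsection{Theta divisors}\label{theta}
For $\mu=(\mu',\mu'')\in\Z^2\times\Z^2$ the function
\[
\theta_\mu(z,\tau)=\sum_{n\in\Z^2+\mu'/2}\exp\Bigl(\pi\sqrt{-1}\,\bigl(n^{\tr}\tau n+n^{\tr}(2z+\mu'')\bigr)\Bigr)
\]
has in $z$ the parity of $\mu'\cdot\mu''$. Its divisor in $A_\tau=\C^2/(\Z^2+\tau\Z^2)$ depends only on $\mu$ modulo $2$, and these sixteen divisors are translates of each other. We use two classical facts, see \cite[\S\S8.6, 11.2, 11.8]{BL} and \cite[Chapter V]{IgusaBook}.
\begin{enumerate}[(a)]
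\item For $\gamma=\smat abcd\in\Sp(4,\Z)$ the isomorphism $A_\tau\to A_{\gamma\tau}$, $z\mapsto(c\tau+d)^{-\tr}z$, sends the divisor of $\theta_\mu$ to that of $\theta_{\gamma\mu}$, where
\[
\gamma\mu\equiv\bigl(d\mu'-c\mu''+\diag(cd^{\tr}),\ -b\mu'+a\mu''+\diag(ab^{\tr})\bigr)\pmod 2.
\]
This action is transitive on the six odd characteristics.
\item For $\tau\notin D$ the divisor of $\theta_\mu$ is a smooth genus two curve with Jacobian $A_\tau$. Thus $\dd z_1,\dd z_2$ is a basis of its holomorphic forms, and the columns of $(\one,\tau)$ are a basis of its homology with intersection matrix $\Phi$. Conversely, the Abel-Jacobi map based at a Weierstrass point identifies any genus two curve with such a divisor, with $\mu$ odd.
\end{enumerate}
From now on $\mu'=(0,1)$, $\mu''=(1,1)$ and $\theta=\theta_\mu$, and $\Theta_\tau$ is the divisor of $\theta$. By the formula in (a), $\mu$ is fixed by $\gamma_1,\dots,\gamma_4$, hence by $\Gamma$. It is also fixed by the principal congruence subgroup $\Gamma(2)$. Since $\theta$ is odd, $\Theta_\tau$ contains $0$ and is preserved by $z\mapsto-z$. For $\tau\notin D$ this map acts by $-1$ on holomorphic forms, so it is the hyperelliptic involution and $0$ is a Weierstrass point. We take it as the marked point. By (a) and (b), every $Y_t$ with $\Delta\neq0$ is a model of some $\Theta_\tau$.

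\section{The moduli space}\label{moduli}
\subsection{Enhanced curves}
Consider the pairs $(t,S)$, where $t\in\C^4$ and $S=[s_{ij}]$ is a $4\times4$ matrix with
\begin{equation}\label{enh}
S=\mat{S_1}0{S_3}{S_4},\qquad S\Omega S^{\tr}=\Phi.
\end{equation}
For $\Delta\neq0$ the rows of $S$ describe a symplectic basis of $H^1_{\rm dR}(Y_t)$ whose first two members are holomorphic. We also allow $\Delta=0$. Written as $S^{\tr}\Phi S=-\Omega^{-1}$, the second condition says exactly that
\begin{equation}\label{S4}
S_1^{\tr}S_4=\frac14\mat0310,\qquad t_2=4(s_{11}s_{32}-s_{12}s_{31}+s_{21}s_{42}-s_{22}s_{41}).
\end{equation}
So $\delta:=\det S_1$ is non-zero, $S_4$ and $t_2$ can be eliminated, and our pairs are the complex points of the localized polynomial ring
\[
R=\Q[t_3,t_4,t_5,\ s_{11},\dots,s_{41},\ s_{12},\dots,s_{42}][\delta^{-1}].
\]
We grade $R$ by $\deg t_m=2m$ and $\deg s_{ij}=5-2j$. This is compatible with \eqref{S4}, and $\deg\delta=4$. If $R_0$ is the part of degree zero, then by the definition of weighted projective space
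\begin{equation}\label{U}
U:=\spec(R_0)=\P^{6,8,10,3,3,3,3,1,1,1,1}\setminus\{\delta=0\}.
\end{equation}

\subsection{Ring of functions of $U$}
For $M\in R$ homogeneous of degree $4n$ put $[M]=M/\delta^n$. Consider the following $5+16+70+64=155$ elements of $R_0$, where $1\le i,j\le4$:
\begin{itemize}
\item $T_4=[t_2]$, $T_8=[t_4]$, $T_{12}=[t_3^2]$, $T_{16}=[t_3t_5]$, $T_{20}=[t_5^2]$;
\item $[s_{i1}s_{j2}]$;
\item $[M]$, where $M$ is a quartic monomial in $s_{1l},s_{2l},s_{3l},s_{4l}$ and $l=1,2$;
\item $[t_ms_{il}s_{jl}]$, where $m=3,5$ and $l=1,2$.
\end{itemize}
As in \cite{CMY}, the last line runs over ordered pairs $(i,j)$, so it has repetitions. We delete $[s_{11}s_{22}]$ and $[s_{11}s_{32}]$, which are expressed through the others by $[\delta]=1$ and \eqref{S4}.

\begin{prop}\label{gens}
The remaining $153$ elements generate the $\Q$-algebra $R_0$.
\end{prop}
\begin{proof}
$R_0$ is spanned by the $[M]$, with $M$ a monomial of degree divisible by $4$ in the eleven variables. Remove from $M$ factors from the first three lines for as long as possible. What is left has at most one factor $t_3$ or $t_5$, and $r\le3$ factors $s_{il}$, all with the same $l$. Its degree modulo $4$ is $2\pm r$ if the first factor is present and $\pm r$ if not. So it is $t_ms_{il}s_{jl}$ or $1$.
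\end{proof}

\subsection{The $\tmap$ map}
Let $\tau\notin D$. Choose a model $Y_t$ of $\Theta_\tau$, let $P$ be its period matrix \eqref{riemann} for the homology basis given by the columns of $(\one,\tau)$, and define $S$ by
\begin{equation}\label{SP}
SP=\mat\one\tau0\one.
\end{equation}
For $i=1,2$ the form $\sum_js_{ij}\omega_j$ has the same periods as the holomorphic form $\rho\,\dd z_i$. Hence $S$ is block lower triangular and
\begin{equation}\label{dz}
S_1\binom{\omega_1}{\omega_2}=\rho\binom{\dd z_1}{\dd z_2}.
\end{equation}
The right hand side of \eqref{SP} is symplectic, so $(t,S)$ satisfies \eqref{enh} by \eqref{riemann}. A change of model multiplies $t_m$ by $\lambda^{2m}$ and $s_{ij}$ by $\lambda^{5-2j}$. The image of $(t,S)$ in $U$ therefore depends only on $\tau$, and we get a map
\[
\tmap:\uhp_2\setminus D\to U(\C).
\]

\section{Modular vector fields}\label{vf}
Fix $\tau_0\notin D$ and let $K$ be the ring of meromorphic functions on $\uhp_2$ which are holomorphic at $\tau_0$. It is closed under $\partial/\partial\tau_k$, and its elements which do not vanish at $\tau_0$ are units.

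\begin{prop}\label{model}
For $\tau$ near $\tau_0$ the models of $\Theta_\tau$ can be chosen so that the entries of $t$ and $S_1$ belong to $K$.
\end{prop}
\begin{proof}
As $\Theta_{\tau_0}$ is smooth, one of the $\frac{\partial\theta}{\partial z_i}(0,\tau_0)$ is non-zero. The two cases are symmetric, so let $i=2$. Then $u=\rho z_1$ is a coordinate on $\Theta_\tau$ at $0$. Solving $\theta=0$ for $z_2$ as an odd power series in $u$ requires division only by $\frac{\partial\theta}{\partial z_2}(0,\tau)$, so that
\[
\rho\,\dd z_2=(q_0+q_2u^2+q_4u^4+\cdots)\,\dd u,\qquad q_n\in K.
\]
The non-zero holomorphic form $\eta=\rho\,\dd z_2-q_0\dd u$ has two zeros, counted with multiplicity. Thus $q_2$ is a unit and $\eta$ vanishes only at $0$. The functions
\[
\xi=4q_2\frac{\dd u}{\eta}=4u^{-2}+\cdots,\qquad y=4q_2\frac{\dd\xi}{\eta}=-32u^{-5}+\cdots
\]
have no pole other than $0$, and their Laurent coefficients are in $K$. The first is even and the second is odd. Cancelling successively the terms $u^{-10},u^{-8},\dots,u^0$, we write $y^2$ as a monic quintic in $\xi$ with coefficients in $K$. A translation $x=\xi+\kappa$ with $\kappa\in K$ removes the quartic term and gives a model. In it $\dd u=(x-\kappa)\dd x/y$ and $\eta=4q_2\dd x/y$, so $S_1$ has entries in $K$ by \eqref{dz}.
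\end{proof}

\begin{theorem}\label{fields}
For $g\in R_0$ the function $g\circ\tmap$ is holomorphic on $\uhp_2\setminus D$ and meromorphic on $\uhp_2$. There are derivations $\Ra_1,\Ra_2,\Ra_3$ of the $\Q$-algebra $R_0$ such that
\[
\frac{\partial}{\partial\tau_k}(g\circ\tmap)=(\Ra_kg)\circ\tmap\qquad\text{for all }g\in R_0.
\]
\end{theorem}
\begin{proof}
We use the models of Proposition \ref{model}. The cycles $e_j$ vary continuously with $\tau$, so $P$ and $S$ are holomorphic near $\tau_0$. Let $\partial=\partial/\partial\tau_k$, taken at fixed $x$, and let a prime denote $\partial/\partial x$. The resultant $\Delta$ of $f$ and $f'$ is a unit of $K$. Hence there are $v=v_4x^4+\dots+v_0$ and $w$ in $K[x]$ such that
\begin{equation}\label{bezout}
\partial f=wf-vf'.
\end{equation}
The left hand side has degree at most $3$ in $x$. Comparing the coefficients of $x^8,\dots,x^4$ we get
\begin{equation}\label{w}
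\begin{split}
w&=5v_4x^3+5v_3x^2+(5v_2-2t_2v_4)x+5v_1-2t_2v_3-3t_3v_4,\\
5v_0&=2t_2v_2+3t_3v_3+(4t_4-2t_2^2)v_4.
\end{split}
\end{equation}
From \eqref{bezout} and $y^2=f$ it follows that
\[
\partial\Bigl(\frac{x^{j-1}}y\Bigr)+\Bigl(\frac{x^{j-1}v}y\Bigr)'=\frac{p_j}y,\qquad p_j:=(x^{j-1}v)'-\tfrac12x^{j-1}w.
\]
Integrating over the cycles we get $\partial P=BP$, where the $j$-th row of $B=\smat{B_1}{B_2}{B_3}{B_4}$ is obtained by reducing $p_j\dd x/y$ with \eqref{red}. The entries of $B$ are thus linear forms in $v_1,\dots,v_4$ with coefficients in $\Q[t]$. Differentiating \eqref{SP} now gives
\begin{equation}\label{dS}
\partial S=\mat0{C_k}00S-SB,\qquad C_k:=\frac{\partial\tau}{\partial\tau_k}.
\end{equation}

The upper left block of \eqref{dS} says that $C_kS_3=\partial S_1+S_1B_1$, which has entries in $K$. Since $C_1+C_2=\one$, the entries of $S_3$ are in $K$. Therefore $g\circ\tmap$ agrees near $\tau_0$ with an element of $K$. As $\tau_0$ is arbitrary and $\uhp_2\setminus D$ is connected, the first assertion follows.

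The upper right block of \eqref{dS} says that $S_1B_2=C_kS_4$. Up to terms of degree at most one in $x$ we have
\[
p_1\equiv\tfrac32v_4x^3+\tfrac12v_3x^2,\qquad
p_2\equiv\tfrac12v_4f'+\tfrac32v_3x^3+\tfrac12(v_2-t_2v_4)x^2,
\]
and $f'\dd x/y$ is exact. So $B_2=\frac12\smat{v_3}{3v_4}{v_2-t_2v_4}{3v_3}$. Inserting $S_4$ from \eqref{S4} we find
\begin{equation}\label{key}
\mat{v_4}{v_3}{v_3}{v_2-t_2v_4}=\frac12\,S_1^{-1}C_kS_1^{-\tr}.
\end{equation}
Thus $v_4,v_3,v_2$, and by \eqref{w} also $v_0$, are given by elements of $R$. Only $v_1$ remains unknown.

Define a derivation $\Ra_k$ of $R$ by assigning to the eleven free variables $t_3,t_4,t_5$, $s_{i1},s_{i2}$ the values which \eqref{bezout} and \eqref{dS} give for their derivatives, with $v$ and $w$ taken from \eqref{key} and \eqref{w} and with $v_1$ replaced by $0$. This derivation preserves degrees. Indeed, the rows of $S_1^{-1}$ have degrees $-3$ and $-1$. If we put $\deg x=2$, then $f$, $v$, $w$ are homogeneous of degrees $10$, $2$, $0$, the polynomials in \eqref{red} are homogeneous, and so the $(j,l)$ entry of $B$ has degree $2j-2l$.

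Finally, $v_1$ contributes $v_1x$ to $v$ and $5v_1$ to $w$, hence $v_1(5f-xf')$ to $\partial f$ and $(j-\frac52)v_1x^{j-1}$ to $p_j$. So it contributes $mv_1t_m$ to $\partial t_m$ and $(\frac52-j)v_1s_{ij}$ to $\partial s_{ij}$. By the chain rule, every homogeneous $g\in R$ satisfies
\[
\partial\bigl(g(t,S)\bigr)=(\Ra_kg)(t,S)+\tfrac12v_1\deg(g)\,g(t,S).
\]
For $g\in R_0$ the last term is zero.
\end{proof}

\begin{rmk}
In \cite{CMY} the vector fields are normalized by $\Ra_kt_5=0$. By \eqref{bezout} this amounts to the choice $5v_1=2t_2v_3+3t_3v_4+t_4v_0/t_5$. The resulting pole along $t_5=0$ is the origin of the factor $X_5$ there. It lies in the direction of the Euler vector field, and so it disappears on $R_0$.
\end{rmk}

\section{Differential Siegel modular forms}\label{dsmf}
\subsection{Functional equations}\label{fe}
Let $\gamma=\smat abcd$ belong to $\Gamma$ or to $\Gamma(2)$, and let $\tau\notin D$. By \S\ref{theta} the map $z\mapsto(c\tau+d)^{-\tr}z$ identifies $(\Theta_\tau,0)$ with $(\Theta_{\gamma\tau},0)$, so we may use the same model $Y_t$ for both. By \eqref{dz} we then have $S_1(\gamma\tau)=(c\tau+d)^{-\tr}S_1(\tau)$. Since $T_{4i}$ is a monomial in $t$ divided by $\delta^i$, we conclude that
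\begin{equation}\label{modular}
T_{4i}(\tmap(\gamma\tau))=\det(c\tau+d)^i\,T_{4i}(\tmap(\tau)).
\end{equation}
The two homology bases are related by $(c\tau+d)^{\tr}(\one,\gamma\tau)=(\one,\tau)\gamma^*$, and so
\begin{equation}\label{Pgamma}
P(\gamma\tau)=P(\tau)\gamma^*,\qquad\text{where }\gamma^*:=\mat{d^{\tr}}{b^{\tr}}{c^{\tr}}{a^{\tr}}.
\end{equation}
Note that $\gamma\mapsto\gamma^*$ permutes the elements of $\Gamma(2)$.

\subsection{Polynomial relations}
\begin{prop}\label{dense}
If $g\in R_0\otimes\C$ and $g\circ\tmap=0$, then $g=0$.
\end{prop}
\begin{proof}
Let $Q\in \mathrm{GL}(4,\C)$ have an invertible upper left $2\times2$ block. By Gaussian elimination there is a unique block lower triangular matrix $L(Q)$ such that $L(Q)Q=\smat\one*0\one$, and $L$ is a regular function of such $Q$. Equation \eqref{SP} says that $S=L(P)$.

Take any pair $(t,S')$ satisfying \eqref{enh} with $\Delta\neq0$. The curve $Y_t$ is a model of some $\Theta_\tau$; let $P$ be its period matrix. The function $h\mapsto g(t,L(Ph))$ is regular on a Zariski open subset of $\Sp(4,\C)$. By \eqref{Pgamma} and the hypothesis, it is defined and zero on $\Gamma(2)$. The Zariski closure of $\Gamma(2)$ contains $\smat\one b0\one$ and $\smat\one0b\one$ for all symmetric $b$ with even integer entries, hence for all complex symmetric $b$, and these matrices generate $\Sp(4,\C)$. So our function vanishes identically. The matrix $h=(S'P)^{-1}$ is symplectic by \eqref{riemann} and \eqref{enh}, and $L(Ph)=S'$. Therefore $g(t,S')=0$. Thus $g\Delta=0$ in the domain $R\otimes\C$, and $g=0$.
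\end{proof}

\subsection{The discriminant}\label{disc}
The polynomial $\Delta$ has degree $40$, so each of its monomials has an even number of factors from $\{t_3,t_5\}$. Hence $[\Delta]=\Delta/\delta^{10}$ is a polynomial in $T_4,\dots,T_{20}$. We put $\chi=[\Delta]\circ\tmap$. The following is classical, since $\chi$ is a constant multiple of Igusa's $\chi_{10}$, but a direct proof is short.

\begin{prop}\label{chi}
The function $\chi$ is holomorphic on $\uhp_2$ and its zero set is $D$.
\end{prop}
\begin{proof}
Two equations $y^2=f(x)$ of the same genus two curve, with possibly different points at infinity, are related by a substitution
\[
x=\frac{a_1\tilde x+a_2}{a_3\tilde x+a_4},\qquad y=\frac{\tilde y}{(a_3\tilde x+a_4)^3}.
\]
With $\nu=a_1a_4-a_2a_3$, it multiplies $\omega_1\wedge\omega_2\in\bigwedge^2H^0(Y_t,\Omega^1)$ by $\nu^{-3}$. It multiplies $\Delta$, which is also the discriminant of $f$ as a binary sextic, by $\nu^{30}$. Hence
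\[
\Delta\cdot(\omega_1\wedge\omega_2)^{\otimes10}=\rho^{20}\chi\cdot(\dd z_1\wedge\dd z_2)^{\otimes10}
\]
depends only on the unmarked curve. For any $\gamma\in\Sp(4,\Z)$ the map in (a), followed by a translation, sends $\Theta_\tau$ to $\Theta_{\gamma\tau}$. So $\chi$ is a meromorphic modular form of weight $10$ for $\Sp(4,\Z)$, and it has the same order along all components of $D$. It has neither zeros nor poles outside $D$. If this order were not positive, $1/\chi$ would be a non-zero holomorphic Siegel modular form of negative weight, and there are none \cite[Kapitel I, \S3]{Freitag}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $X_1,\dots,X_{153}$ be the pull-backs by $\tmap$ of the generators in Proposition \ref{gens}, starting with $T_4,\dots,T_{20}$. By Theorem \ref{fields} they are meromorphic on $\uhp_2$ and holomorphic outside $D$. Part \ref{m1} follows from \eqref{modular}, the identity $(t_3t_5)^2=t_3^2t_5^2$ and Proposition \ref{chi}. Let $I$ be the kernel of the surjection $\Q[X]\to R_0$. By Proposition \ref{dense} the relations among the functions $X_i$ form the kernel of $\C[X]\to R_0\otimes\C$, which is $I\otimes\C$. This is part \ref{m2}, and part \ref{m3} is \eqref{U}. Part \ref{m4} follows from Theorem \ref{fields}, because $\Ra_k$ maps $R_0=\Q[X]/I$ into itself.\qed

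\section{Final comments}\label{final}
It remains to justify the change made in part \ref{m1}. The function $T_{20}=t_5^2/\delta^5$ visibly vanishes at the smooth curve $y^2=x^5-x$. The reason is an automorphism of order eight, and it applies to every form of weight five. Nothing in this section is used above.

\begin{prop}
There is a point $\tau_*\notin D$ such that every modular form of odd weight for $\Gamma$ which is holomorphic at $\tau_*$ vanishes there. Moreover, $T_{20}$ is not holomorphic on $\uhp_2$.
\end{prop}
\begin{proof}
We have $\gamma:=\gamma_2\gamma_4\gamma_1^2\gamma_3=\smat\one b0\one\smat\one0c\one$ with $b=\smat{-1}11{-2}$ and $c=\smat2001$. Put $\epsilon=\sqrt{-1}/\sqrt2$ and
\[
\tau_*=\frac12\mat{\epsilon-1}11{2\epsilon-2},\qquad W:=c\tau_*+\one=\mat\epsilon1{1/2}\epsilon.
\]
Then $\gamma\tau_*=\tau_*W^{-1}+b=\tau_*$ and $\det W=-1$. Hence $F(\tau_*)=-F(\tau_*)$ for $F$ of odd weight.

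Suppose that $\tau_*\in D$. For diagonal $\tau$ an odd theta function is the product of an odd and an even theta function of one variable. So by (a), exactly one component of $\Theta_{\tau_*}$ passes through $0$, and it is an elliptic curve. The automorphism $W^{-\tr}$ of $A_{\tau_*}$ preserves it. But the eigenvalues $\epsilon\pm1/\sqrt2$ of $W$ are primitive eighth roots of unity, and an elliptic curve has no automorphism of order eight fixing the origin. Thus $\tau_*\notin D$.

Suppose now that $T_{20}$ is holomorphic. By \eqref{modular} it has weight $5$ for $\Gamma(2)$. The matrix $\diag(1,-1,1,-1)$ fixes $\{\tau_3=0\}$ pointwise with automorphy factor $-1$, and all its conjugates lie in $\Gamma(2)$. So $T_{20}$ vanishes on $D$. Igusa's form $\chi_{10}$ has divisor $2D$, see \cite{Igusa67}. Therefore $T_{20}^2/\chi_{10}$ is a holomorphic modular form of weight zero for $\Gamma(2)$, that is, a constant. It vanishes at $\tau_*$, so $T_{20}=0$, contrary to Proposition \ref{dense}.
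\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} D.~Bertrand and W.~Zudilin, \emph{On the transcendence degree of the differential field generated by Siegel modular forms}, J. Reine Angew. Math. 554 (2003), 47--68.

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem{Bolza} O.~Bolza, \emph{Darstellung der rationalen ganzen Invarianten der Bin\"arform sechsten Grades durch die Nullwerthe der zugeh\"origen $\vartheta$-Functionen}, Math. Ann. 30 (1887), 478--495.

\bibitem{BuLe} V.~M.~Buchstaber and D.~V.~Leykin, \emph{Heat equations in a nonholonomic frame}, Funct. Anal. Appl. 38 (2004), 88--101.

\bibitem{Cao} J.~Cao, \emph{Gauss-Manin connection in disguise: limiting periods and quasi-Jacobi forms}, arXiv:2610.26074.

\bibitem{CMY} J.~Cao, H.~Movasati and S.-T.~Yau, \emph{Gauss-Manin connection in disguise: Genus two curves}, arXiv:1910.07624. All references are to the arXiv text.

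\bibitem{CvdG} F.~Cl\'ery and G.~van der Geer, \emph{Tautological modular forms of level two and degree two}, arXiv:2605.13300.

\bibitem{EGOY} J.~C.~Eilbeck, J.~Gibbons, Y.~\^Onishi and S.~Yasuda, \emph{Theory of heat equations for sigma functions}, Glasgow Math. J. (2025), arXiv:1711.08395.

\bibitem{Fonseca} T.~J.~Fonseca, \emph{Higher Ramanujan equations and periods of abelian varieties}, arXiv:1807.11044; see also \emph{Higher Ramanujan equations II}, arXiv:1703.02954, \S7.

\bibitem{Freitag} E.~Freitag, \emph{Siegelsche Modulfunktionen}, Springer, 1983.

\bibitem{Igusa67} J.~Igusa, \emph{Modular forms and projective invariants}, Amer. J. Math. 89 (1967), 817--855.

\bibitem{IgusaBook} J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{Movasati} H.~Movasati, \emph{Quasi-modular forms attached to elliptic curves, I}, arXiv:1110.3664.

\bibitem{Rauch} H.~E.~Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. 12 (1959), 543--560.

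\bibitem{Zudilin} W.~Zudilin, \emph{Thetanulls and differential equations}, Sb. Math. 191 (2000), 1827--1871.

\end{thebibliography}
\end{document}
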